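\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbf A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\kbar}{{\overline k}}
\newcommand{\Xbar}{{\overline X}}
\newcommand{\Ybar}{{\overline Y}}
\newcommand{\Ubar}{{\overline U}}
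\newcommand{\Qbar}{{\overline Q}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Strong approximation for a variety containing a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth compactification of a torsor under a torus over a number field. The torus need not be split and need not act on $X$. We prove that the complement in $X$ of a closed subset of codimension at least $2$ satisfies strong approximation with algebraic Brauer--Manin obstruction off any one place, and we give a criterion of the same kind for non-proper $X$. We also prove a fibration theorem for rational points over an arbitrary torus, with no condition on the degeneration along the boundary.
\end{abstract}

\maketitle

\section{Introduction}

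Let $X$ be a smooth variety over a number field $k$ and let $v_0$ be a place of $k$. We say that $X$ satisfies \emph{strong approximation with Brauer--Manin obstruction off $v_0$} if $X(k)$ is dense in the projection of $X(\A_k)^{\Br(X)}$ to the adelic space without the factor at $v_0$. We add the word \emph{algebraic} if $\Br_1(X)$ suffices. Wittenberg asked whether strong approximation survives the removal of a closed subset of codimension at least $2$. This is known for many groups and homogeneous spaces \cite{CLX19,CH20}. It is also known for toric varieties, by Wei \cite{Wei21} and, with no place omitted when all regular functions are constant, by Wei, Xu and Zhu \cite{WXZ26}; see also \cite{CX18}. Zhang \cite{Zha26} deduces it from weak approximation for cubic hypersurfaces and for del Pezzo surfaces of degree $2$, $3$ and $4$.

Weak approximation with Brauer--Manin obstruction holds on \emph{every} smooth compactification of a torus \cite{San81}, since it is a birational property. Strong approximation is not birational. The proofs for toric varieties depend on the action of the torus, which makes the universal torsors open subsets of affine spaces. Our main result dispenses with the action.

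\begin{theoremA}
Let $k$ be a number field and $v_0$ a place of $k$. Let $X$ be a smooth variety over $k$ with a dense open subset $U$ which is a torsor under a torus. Assume that $X$ is proper, or more generally that
\begin{enumerate}[\rm(i)]
\item $\Pic(\Xbar)$ is torsion-free and $\Br(\Xbar)=0$;
\item no nonzero invariant differential form of positive degree on $\Ubar$ is regular on $\Xbar$.
\end{enumerate}
Then, for every closed subset $W\subset X$ of codimension at least $2$, the variety $X\setminus W$ satisfies strong approximation with algebraic Brauer--Manin obstruction off $v_0$.
\end{theoremA}

For a toric variety, (ii) is the condition $\kbar[X]^\times=\kbar^\times$ of \cite{Wei21}. In general the latter is too weak (Remark \ref{rem}).

The difficulty is of the following kind. Given a finite extension $E/k$, one must find an integer $x\in E$ such that, modulo each prime factor of $x$, the \emph{other} conjugates of $x$ define a point which splits in a prescribed finite cover. The same problem arises in the fibration method over a torus, so solving it also gives the following result. Recall that a scheme over a field is \emph{split} if it has a geometrically integral open subscheme.

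\begin{theoremB}
Let $U$ be a torsor under a torus over a number field $k$. Let $f\colon V\to U$ be a dominant morphism from a smooth integral variety, with geometric generic fiber birational to a smooth proper rationally connected variety. Assume that the fibers above the points of codimension $1$ of $U$ are split, and that the fibers above the rational points of a Hilbert subset satisfy the Hasse principle and weak approximation. Then $X(k)$ is dense in $X(\A_k)^{\Br(X)}$ for every smooth proper model $X$ of $V$.
\end{theoremB}

For example, a fibration over $\mathbb P^n_k$ may degenerate arbitrarily along $n+1$ conjugate independent hyperplanes, whatever the Galois group. For earlier forms of the fibration method, see \cite{Sko90,Har94,HW16}. Fibrations over quasi-trivial tori were brought forward by Harpaz and Wittenberg \cite{HW20}, who treated zero-cycles in general and rational points under a cyclicity assumption. The closest result known to us is the fibration theorem with which Demeio \cite{Dem26} treats the Grunwald problem for solvable groups. It concerns degenerations of Kummer type and, unlike Theorem B, allows a Brauer--Manin obstruction in the fibers. The new point here is that the covers along the boundary are arbitrary, and that a subset of codimension $2$ can be avoided at the same time.

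We handle the Kummer part of the covers by a pigeonhole argument on power residue symbols. This idea is due to Shafarevich (see \cite[Chapter IX]{NSW}), whose method is also the starting point of \cite{Dem26}. For the rest we multiply one large prime by large powers of finitely many fixed primes. Varying the exponents creates no new prime factor, and a zero estimate from transcendence theory shows that it moves the point enough modulo the large prime.

Both theorems are proved in Section \ref{section:main}. In Section \ref{section:examples} we apply the method to a divisibility problem and to a norm equation in which the field varies.

\section{The proof of the main theorems}\label{section:main}

Finite sets $S$ of places of $k$ always contain the archimedean places. We write $\F_v$ for the residue field at $v$ and $q_v$ for its order. For a finite extension $L/k$, let $\OO_{L,S}$ be the ring of $S$-integers and put $L_S=\prod_{v\in S}L\otimes_kk_v$.

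Let $E=E_1\times\dots\times E_s$ be a product of finite field extensions of $k$. Put
$$A=\mathrm R_{E/k}\mathbb A^1,\qquad Q=\mathrm R_{E/k}\G_m=Q_1\times\dots\times Q_s,$$
and let $\cQ$ be the obvious integral model of $Q$. The set $I=\Hom_k(E,\kbar)$ is the union of the Galois orbits $I_1,\dots,I_s$. Fix $i_t\in I_t$ and use it to embed $E_t$ in $\kbar$. A point $x$ of $A$ has geometric coordinates $x_j$ for $j\in I$, and blocks $x^{(t)}$ for $1\le t\le s$. The notations $I_{\le t}$, $x^{(\le t)}$, $x^{(>t)}$ have the evident meaning. If $L/k$ is Galois and contains $E_t$, the norm $\varphi_t\colon L^\times\to E_t^\times\subset Q(k)$ has coordinates
$$\varphi_t(z)_j=\prod_{\sigma\in\Gal(L/k),\ \sigma i_t=j}\sigma z .$$
A family $(x_v)_{v\in S}$ is \emph{orthogonal} to $B\subset\Br(Q)$ if $\sum_{v\in S}\inv_vb(x_v)=0$ for all $b\in B$.

\begin{lemma}\label{lem:kummer}
Let $N\ge1$. For every sufficiently large finite Galois extension $K/k$, there are a finite subgroup $B\subset\Br(Q)$ and a finite set $S_0$ of places with the following property. Let $S\supset S_0$ be finite, let $N'\ge1$, and let $(x_v)\in\prod_{v\in S}Q(k_v)$ be orthogonal to $B$. Then there is $a\in Q(k)$ such that
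\begin{enumerate}[\rm(1)]
\item $a\in x_vQ(k_v)^{N'}$ for $v\in S$;
\item if $v\notin S$ and $a\notin\cQ(\OO_v)$, then $v$ splits completely in $K$, and there are a prime $\p\mid v$ of $K$ and an index $t$ such that $a_{i_t}$ is a uniformizer of $K_\p$ and every other $a_j$ is the $N$-th power of a unit of $K_\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta=(\beta_{ij})_{i,j\in I}$ be a Galois invariant alternating matrix with entries in $\Hom(\mu_N,\Z/N)$. It defines a Galois invariant class $\sum_{i<j}\beta_{ij}(x_i,x_j)_N$ in $\Br(\Qbar)$. We have $\Pic(\Qbar)=0$ and
$$H^3(k,\kbar[Q]^\times)=H^3(k,\G_m)\oplus\bigoplus_tH^3(E_t,\Z)=0,$$
so this class lifts to some $b_\beta\in\Br(Q)$. We require that $K$ contain $\mu_N$, split $E$, and be so large that each $b_\beta$ equals the above sum of symbols in $\Br(Q_K)$. Let $B$ be generated by the $b_\beta$ and by the classes $\mathrm{Cores}_{E_t/k}(\chi,x_{i_t})$, where $\chi$ is a character of $\Gal(K/E_t)$. Choose $S_0$ so that $\OO_{K,S_0}$ is principal, $N$ is invertible and $K/k$ is unramified outside $S_0$, and $B$ extends to $\cQ$ over $\OO_{k,S_0}$.

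Suppose that $b_\beta$ lifts to $H^2(Q,\mu_m)$. The class $b_\beta(xu)-b_\beta(x)$ on $Q\times Q$ vanishes on $Q\times\{1\}$. The $m$-th power map kills $H^1(\Qbar,\mu_m)$ and $H^2(\Qbar,\mu_m)$. Hence the Leray spectral sequence of the first projection gives $b_\beta(xu^{m^2})=b_\beta(x)$. Replacing $N'$ by a multiple, we may therefore assume that $N\mid N'$ and that $b_\beta(x)$ depends only on $x$ modulo $N'$-th powers.

By class field theory, the id\`ele of $E_t$ with components $x_v^{(t)}$ for $v\in S$ and $1$ elsewhere is the product of a principal id\`ele and a norm from $K$. Since $\OO_{K,S}$ is principal, we can thus write
$$(x_v)_{v\in S}=a^*\prod_t\varphi_t(\omega_t),\qquad a^*\in\cQ(\OO_{k,S}),\quad\omega_t\in K_S^\times .$$
For $\epsilon\in\{0,1\}$, call $z\in\OO_{K,S}$ \emph{admissible of type} $(t,\epsilon)$ if $z\in\omega_t^\epsilon(K_S^\times)^{N'}$ and $z$ generates a prime $\p$ of degree one over $k$. We write the $N$-th power residue symbol $[\,\cdot\,/\p]\in\mu_N$ additively. The \emph{spin} of $z$ is the family of symbols $[(a^*\varphi_t(z))_j/\p]$, $j\ne i_t$. It takes finitely many values.

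A \emph{demand} on a finite set of places outside $S$ is a choice of a nonzero residue at each prime of $K$ above this set. By Chebotarev's theorem, every demand is met by admissible elements of any given type, lying above infinitely many places. We claim:

\emph{For each type there are a value of the spin and a finite set of places such that every demand disjoint from this set is met, above infinitely many places, by admissible elements of this type and spin.}

Otherwise we could choose a failing demand for each value of the spin, on pairwise disjoint sets of places. Their union would be met above only finitely many places. This proves the claim. We fix such a spin for each type.

Choose successively admissible elements $z_1,\dots,z_{3s}$ with these spins, three for each $t$, of types $(t,1)$, $(t,0)$, $(t,0)$. We take their primes $\p_r$ above distinct places outside the finite sets of the claim. Let $t(r)$ be the index attached to $z_r$, and put $i(r)=i_{t(r)}$. By the claim, the symbols
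$$c_{rr'}(\sigma)=[\sigma z_{r'}/\p_r],\qquad\sigma\in\Gal(K/k),$$
can be prescribed arbitrarily for $r<r'$. By the reciprocity law, the difference $c_{r'r}(\sigma^{-1})-\sigma^{-1}c_{rr'}(\sigma)$ depends only on $\sigma$ and on the two types. The point $a=a^*\prod_r\varphi_{t(r)}(z_r)$ satisfies (1). It satisfies (2) if the vector
$$e=\big([a_j/\p_r]\big)_{r,\ j\ne i(r)}$$
is zero. We have $e=e^0+\Lambda(c)$, where $e^0$ depends only on the types and spins, and $\Lambda$ is the homomorphism for which $c=c_{rr'}(\sigma)$ contributes $c$ in position $(r,\sigma i(r'))$ and $\sigma^{-1}c$ in position $(r',\sigma^{-1}i(r))$, whenever these positions exist. It suffices to show that $\psi(e^0)=0$ for each homomorphism $\psi$ to $\Z/N$ with $\psi\circ\Lambda=0$.

Let $\psi_{r,j}\in\Hom(\mu_N,\Z/N)$ be the components of $\psi$, and put $\psi_{r,i(r)}=0$. For all $r\ne r'$ we have
\begin{equation}\label{eq:psi}
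\psi_{r,\sigma i(r')}(c)+\psi_{r',\sigma^{-1}i(r)}(\sigma^{-1}c)=0 .
\end{equation}
As there are three indices for each $t$, it follows that $\psi_{r,j}$ depends only on $t(r)$ and $j$. Then \eqref{eq:psi} shows that
$$\beta_{\sigma i(r),j}(c)=\psi_{r,\sigma^{-1}j}(\sigma^{-1}c)$$
is a well-defined, Galois invariant, alternating matrix. For any choice of the $z_r$, the formula for the tame symbol gives
$$\tfrac1N\psi(e^0)=\tfrac1N\psi(e)=\pm\sum_{v\notin S}\inv_vb_\beta(a)=\mp\sum_{v\in S}\inv_vb_\beta(x_v)=0 .\qedhere$$
\end{proof}

In the next lemma $E$ is a field, $L/k$ is a finite Galois extension containing $E$, and $\varphi=\varphi_1$. Put $h=[E:k]-1$. Let $H=\G_m^h$ be the torus over $L$ with coordinates indexed by $I\setminus\{i_1\}$, and put $\rho(z)=(\varphi(z)_j)_{j\ne i_1}\in H(L)$.

\begin{lemma}\label{lem:cover}
Let $C\to H^\circ$ be a Galois \'etale cover of a dense open subset of $H$ whose pull-back by every power map of $H$ is geometrically connected. Let $S$ be a finite set of places containing $v_0$ and the places ramified in $E$. Fix a model of $C\to H^\circ$ outside a finite set $\Sigma\supset S$. Let $\cZ\subset\cQ$ be a closed subscheme over $\OO_{k,S}$ whose generic fiber has codimension at least $2$. Assume that for each $v\notin S$ some $z\in(\OO_L\otimes\OO_v)^\times$ satisfies $\varphi(z)\bmod v\notin\cZ$.

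Let $\Omega_v\subset(L\otimes k_v)^\times$ be nonempty open subsets for $v\in S$. Then there is $z\in\OO_{L,S}$ which lies in $\Omega_v$ for $v\in S\setminus\{v_0\}$, lies in $\lambda\Omega_{v_0}$ for some $\lambda\in k_{v_0}$ with $|\lambda|\ge1$, and satisfies one of the following at each $v\notin S$:
\begin{enumerate}[\rm(1)]
\item $z$ is a unit above $v$ and $\varphi(z)\bmod v\notin\cZ$;
\item $v\notin\Sigma$ splits completely in $L$, exactly one prime $\p\mid v$ divides $z$, and $\rho(z)\bmod\p$ lifts to $C(\F_\p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be the degree of the cover and $d=[L:k]$. We may enlarge $S$, taking for $\Omega_v$ at a new place the set of units satisfying (1). So we may assume the following:
\begin{itemize}
\item $S=\Sigma$, the extension $L/k$ is unramified outside $S$, and $\OO_{k,S}$ and $\OO_{L,S}$ are principal;
\item in coordinates on $\OO_{L,S}$, two polynomials $f_1,f_2$ over $\OO_{k,S}$ vanish on $\varphi^{-1}(\cZ)$, and they are nonzero and coprime modulo each $v\notin S$;
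\item the proportions $\epsilon_v=O(q_v^{-2})$ of $z\in(\OO_L\otimes\F_v)^\times$ with $\varphi(z)\in\cZ$ satisfy $\sum_{v\notin S}\epsilon_v<1/(4\delta)$.
\end{itemize}
Choose $\omega\in L_S^\times$ and a relatively compact symmetric open neighborhood $\Omega$ of $1$, with boundary of measure zero, such that $\omega\Omega^3\subset\prod_{v\in S}\Omega_v$ and $\Omega^2\cap\OO_{L,S}^\times=\{1\}$. If $h=0$, we may assume $\cZ$ empty, and any element of the set $\Pi$ below, with $\eta=1$, will do. So let $h\ge1$.

\smallskip
\emph{Step 1: the candidates.} Let $\kappa$ be the number of places of $L$ above $S$, and fix
$$m>\max(4h^2,\,4\kappa h,\,dh).$$
Choose primes $\q_1,\dots,\q_m$ of $\OO_{L,S}$ above distinct completely split places, with $C(\F_{\q_l})\ne\emptyset$. We call these places auxiliary. Let $\gamma_l$ generate $\q_l$. Let $P$ be a parameter tending to infinity; implied constants are independent of $P$. Put
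$$D=\lfloor P^{1-1/(4h)}\rfloor,\qquad M_0=\lceil(h!\,D^h)^{1/m}\rceil,\qquad M=hM_0+1\ll P^{h/m},$$
$$\Gamma=\{\gamma_1^{a_1}\cdots\gamma_m^{a_m}:1\le a_l\le M\}.$$
At each place above $S$, the logarithms of the absolute values of these elements are $O(M)$. By the pigeonhole principle there are $\Gamma'\subset\Gamma$ with $|\Gamma'|\gg M^{m-\kappa}$ and $\eta\in\Gamma'$ such that $\Gamma'\subset\eta\Omega$, and such that all elements of $\Gamma'$ are congruent to $\eta$ modulo each conjugate of $\q_l$ other than $\q_l$, for every $l$.

Choose $\lambda\in k_{v_0}^\times$ so that $\theta=\lambda\omega\eta^{-2}\in L_S^\times$ has id\`elic norm $\asymp P$. Then $|\lambda|\ge1$ for large $P$. Let $\Pi$ be the set of $\pi\in\OO_{L,S}\cap\theta\Omega$ which generate a prime of degree one and have prescribed nonzero residues above the auxiliary places. We prescribe these residues so that $\rho(\eta^2\pi)\bmod\q_l$ lifts to $C(\F_{\q_l})$ for each $l$. The primes $(\pi)$ are distinct and have norm $\asymp P$.

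For a fixed ideal $\mathfrak m$, Hecke's theorem \cite[Chapter XV]{Lang} says that primes are equidistributed in the group $(L_S^\times\times(\OO_{L,S}/\mathfrak m)^\times)/\OO_{L,S}^\times$, which is the product of $\mathbb R$ and a compact group. Hence $|\Pi|\asymp P/\log P$, and $\Pi$ is equidistributed among the units modulo any fixed ideal prime to the auxiliary places. By compactness, this is uniform in $\theta$.

We look for $z=\gamma\gamma'\pi$ with $\gamma,\gamma'\in\Gamma'$ and $\pi\in\Pi$. Every such $z$ has the required properties at $S$ and at the auxiliary places.

\smallskip
\emph{Step 2: for all but $o(|\Pi|)$ of the primes $\p=(\pi)$, the set $\rho(\Gamma)\bmod\p$ has more than $D^h/2$ elements.}

We use Philippon's zero estimate \cite[Theorem 5.1]{Wal00}. It says that if $1\in\Xi\subset H(\kbar)$ is finite and a nonzero polynomial of degree at most $D$ in each variable vanishes on all products of $h$ elements of $\Xi$, then $\Xi$ has at most $h!\,D^h$ classes modulo some proper subtorus. For any nontrivial character $\chi$ of $H$, the numbers $\chi(\rho(\gamma_l))$ are multiplicatively independent, as their valuations at the conjugates of the $\q_l$ show. So the $(M_0+1)^m$ points $\rho(\prod\gamma_l^{a_l})$ with $0\le a_l\le M_0$ are distinct modulo every proper subtorus. Therefore no such polynomial vanishes on $\rho(\Gamma)$.

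Consequently the monomials of degree less than $D$ in each variable, evaluated at $D^h$ suitable points of $\rho(\Gamma)$, form a nonzero determinant in $\OO_{L,S}$. The logarithm of its norm is $O(D^h\cdot DM)$. If $\rho(\Gamma)\bmod\p$ has at most $D^h/2$ elements, the matrix has rank at most $D^h/2$ modulo $\p$, so the determinant has valuation at least $D^h/2$ at $\p$. The number of such $\p$ is thus $O(DM)$, which is $o(P/\log P)$ because $m>4h^2$.

\smallskip
\emph{Step 3: condition {\rm(2)} holds at $\p=(\pi)$ for a proportion $1/\delta+o(1)$ of the triples $(\gamma,\gamma',\pi)$.}

By assumption, the coordinates of $H$ are independent in $\kbar(C)^\times$ modulo $\ell$-th powers, for every prime number $\ell$. For all but finitely many $\ell$ this is visible on their divisors on a normal compactification of $C$. Hence, for almost all $\p$, it remains true over $\overline\F_\p$ for all $\ell$ prime to $\p$ at once. Put $q=|\F_\p|$. Every nontrivial character $\chi$ of the finite group $H(\F_\p)$ then gives a geometrically nontrivial Kummer sheaf on $C$. Deligne's theorem \cite{Del80} and Katz's uniform bound for Betti numbers \cite{Kat01} yield
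$$\sum_{c\in C(\F_\p)}\chi(c)=O(q^{h-1/2}),$$
uniformly in $\chi$ and $\p$. Also $|C(\F_\p)|=q^h+O(q^{h-1/2})$.

Take $\p$ as in Step 2. Multiplying a fiber of $\Gamma\to H(\F_\p)$ by a set of representatives of the image gives distinct elements with exponents at most $2M$. So each fiber has $O(M^m/D^h)$ elements. The image $\nu$ of the uniform probability measure on $\Gamma'$ therefore has point masses $O(M^\kappa/D^h)$, and by Parseval's formula
$$\sum_\chi|\widehat\nu(\chi)|^2\ll q^hM^\kappa/D^h\ll P^{1/4+\kappa h/m}=o(q^{1/2}).$$
A point of $H(\F_\p)$ has $0$ or $\delta$ lifts to $C(\F_\p)$. Hence the proportion of pairs $(\gamma,\gamma')$ for which $\rho(\gamma\gamma'\pi)$ lifts is
$$\frac1{\delta\,|H(\F_\p)|}\sum_\chi\chi(\rho(\pi))\,\widehat\nu(\chi)^2\sum_{c\in C(\F_\p)}\overline{\chi(c)}=\frac1\delta+o(1).$$

\smallskip
\emph{Step 4: condition {\rm(1)}.} This is a variant of Ekedahl's sieve \cite{Eke91}. Fix $\gamma,\gamma'$. Call $\pi$ \emph{bad at} $v\notin S$ if $\gamma\gamma'\pi$ is a unit above $v$ and (1) fails. We show that, uniformly in $\gamma,\gamma'$, the proportion of $\pi\in\Pi$ which are bad somewhere is at most $1/(2\delta)+o(1)$. With Step 3, this proves the lemma.

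By the $S$-unit theorem there is $\varepsilon\in\OO_{L,S}^\times$, of logarithmic height $O(M)$, such that $\varepsilon\Pi$ consists of elements of $\OO_L$ with all conjugates $O(P^{1/[L:\Q]})$. Put $R=P^{1/d}$. In a suitable fixed basis of $\OO_{L,S}$ over $\OO_{k,S}$, the coordinates $c_1,\dots,c_d$ of $\varepsilon\pi$ lie in a ball of $\OO_k$ which has $O(R)$ elements, and $O(R/q_v+1)$ elements in each class modulo $v$. The polynomials $F_n(c)=f_n(\gamma\gamma'\varepsilon^{-1}c)$, for $n=1,2$, have bounded degree and logarithmic height $O(M)$. If $\pi$ is bad at $v$, they are nonzero and coprime modulo $v$, and $\varepsilon\pi$ is one of their $O(q_v^{d-2})$ common zeros modulo $v$. Let $q_0$ be a large constant. We distinguish four ranges.

The places with $q_v\le q_0$ contribute a proportion at most $\sum\epsilon_v+o(1)$, by equidistribution.

Suppose $q_0<q_v\le\log^2P$. By the Brun--Titchmarsh inequality for algebraic integers in a box (see \cite{Hux68}), each class modulo $v$ contains $O(P/(q_v^d\log P))$ elements of $\varepsilon\Pi$. These places contribute a proportion $O(1/q_0)$, which is less than $1/(4\delta)$ for large $q_0$.

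A place with $\log^2P<q_v\le R$ gives $O(P/q_v^2)$ points $c$. The total is $O(P/\log^2P)$.

Finally suppose $q_v>R$. After a linear change of the coordinates $c$, taken from a fixed finite set, the leading coefficient of $F_1$ in $c_d$ is a nonzero constant. It is divisible by $O(M)$ places, and each of them gives $O(R^{d-1})$ points. Let $\mathrm{Res}(c_1,\dots,c_{d-1})$ be the resultant of $F_1$ and $F_2$, a nonzero polynomial. It vanishes at $O(R^{d-1})$ points $c$. Each nonzero value is divisible by $O(M)$ places, and each of these which does not divide the leading coefficient leaves $O(1)$ choices for $c_d$. The total is $O(MR^{d-1})$, which is $o(P/\log P)$ because $m>dh$.
\end{proof}

We return to an arbitrary $E=E_1\times\dots\times E_s$. Let $Y$ be a smooth variety and $y\colon Y\to A$ a dominant morphism, with $Y$ and the generic fiber geometrically integral. Write $y_j$ for the coordinates of $y$, and fix an integral model $\cY$ of $Y$.

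\begin{proposition}\label{prop:key}
Assume that
\begin{enumerate}[\rm(a)]
\item the fibers of $y$ above the points of codimension $1$ of $Q$ are split;
\item for each $t$, the divisor of $y_{i_t}$ on $\Ybar$ has a component $D_t$ of multiplicity one, on which no other $y_j$ vanishes identically and on which the $y_j$ with $j\in I_{\le t}\setminus\{i_t\}$ are algebraically independent.
\end{enumerate}
Then there are a finite subgroup $B\subset\Br(Q)$ and a finite set $S_0$ of places with the following property. Let $S\supset S_0$ be finite, and let $(x_v)_{v\in S}$ be orthogonal to $B$. Let $\cV_v\subset Q(k_v)$ be an open neighborhood of $x_v$. Suppose that for each $t$ there is $v_t\in S$ such that $\cV_{v_t}$ is stable under multiplication of the $t$-th block by all $\lambda\in k_{v_t}$ with $|\lambda|\ge1$. Then there is $x\in Q(k)$ such that
$$x\in\cV_v\ \text{ for }v\in S,\qquad x\in y(\cY(\OO_v))\ \text{ for }v\notin S .$$
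\end{proposition}

\begin{proof}
We first fix some data. Over $\kbar$, let $D_t^\circ\subset D_t$ be a dense open subset on which the $y_j$ with $j\ne i_t$ are invertible and along which $y^{(\le t)}$ is smooth. It exists by (b), and it dominates the torus $H_t$ with coordinates $I_{\le t}\setminus\{i_t\}$. Put $N_s=1$. For $t=s,\dots,1$, choose a Galois \'etale cover $C_t\to H_t^\circ$ of a dense open subset of $H_t$, and an $H_t$-morphism $C_t\to D_t^\circ$, such that the $y_j$ with $j\in I_{>t}$ become $N_t$-th powers on $C_t$. Let $n_t$ be the degree of the cover, and put $N_{t-1}=n_t^3N_t^2$.

Put $N=N_0$ and choose $d_t\in D_t^\circ(\kbar)$. Take $K$ and $B$ from Lemma \ref{lem:kummer}, with $K$ so large that all these data, including the deck transformations, are defined over $K$, and that each $y_j(d_t)$ is an $N$-th power in $K$. Let $N'$ be a multiple of all the products $n_tl$ with $l\le[K:k]N^{|I|}n_t^{[K:k]}$.

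By (a), the Lang--Weil estimates and Hensel's lemma, there is a closed subscheme $\cZ_s\subset\cQ$, with generic fiber of codimension at least $2$, such that for almost all $v$ every point of $\cQ(\OO_v)$ not reducing into $\cZ_s$ lies in $y(\cY(\OO_v))$ (see \cite{Sko90}). Let $\cZ_{t-1}\subset\cQ_{\le t-1}$ be the closed set of points whose whole fiber lies in $\cZ_t$. Its generic fiber again has codimension at least $2$.

Enlarge the set $S_0$ of Lemma \ref{lem:kummer} so that it has more than $s$ elements, $NN'$ is invertible outside $S_0$, all the above spreads out, and $\cZ_0$ is empty. By counting points, we may also assume the following for $v\notin S_0$:
\begin{equation}\label{eq:coset}
\text{\parbox{0.8\textwidth}{the fiber of $\cZ_t$ above an $\F_v$-point outside $\cZ_{t-1}$ contains no coset of $\cQ_t(\F_v)^{N'}$.}}
\end{equation}

Now let $S$, $x_v$, $\cV_v$ be given, and let $a$ be as in Lemma \ref{lem:kummer}. For $v\notin S$, let $\cV_v$ be the interior of $y(\cY(\OO_v))\cap Q(k_v)$. At one place of $S\setminus\{v_1,\dots,v_s\}$ we move $x_v$ slightly and shrink $\cV_v$, so that each $x\in\cV_v$ is general in the following sense, for all $t$:
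\begin{itemize}
\item the fiber of $\cZ_t$ above $x^{(<t)}$ has codimension at least $2$;
\item the fiber of $H_t^\circ$ above $x^{(<t)}$ is nonempty;
\item $y$ is smooth at the generic points of the fiber of $y^{(\le t)}$ above $x^{(\le t)}$.
\end{itemize}

We choose the blocks of $x$ one at a time. We claim:

\emph{For $0\le t\le s$ there are $x^{(\le t)}\in Q_{\le t}(k)$, a finite set $T_t\supset S$, and points $\xi_v\in\cV_v$ with $\xi_v^{(\le t)}=x^{(\le t)}$ for $v\in T_t$, such that}
\begin{itemize}
\item \emph{for $v\in S$, the quotient $\xi_v^{(>t)}/a^{(>t)}$ is an $N'$-th power;}
\item \emph{each $v\in T_t\setminus S$ splits completely in $K$, and $\xi_v^{(>t)}/a^{(>t)}$ is an $N_t$-th power;}
\item \emph{for $v\notin T_t$, both $a$ and $x^{(\le t)}$ are units at $v$, and $x^{(\le t)}\bmod v\notin\cZ_t$.}
\end{itemize}
For $t=s$ this is the proposition.

For $t=0$, let $T_0$ consist of $S$ and the places where $a$ is not a unit. Put $\xi_v=x_v$ for $v\in S$. At any other $v\in T_0$, take $\p$ and $t$ from Lemma \ref{lem:kummer}(2), and identify $k_v$ with $K_\p$. By Hensel's lemma there is $p\in\cY(\OO_v)$ congruent to $d_t$ with $y_{i_t}(p)=a_{i_t}$. Then $y(p)/a$ is an $N$-th power. Move $p$ slightly so that $y$ is smooth at $p$, and put $\xi_v=y(p)$.

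Assume the claim for $t-1$, and write $n=n_t$. Let $H$ be the torus with coordinates $I_t\setminus\{i_t\}$. Pull $C_t$ back along
$$H\to H_t,\qquad u\mapsto\big(x^{(<t)},(a_ju_j^n)_j\big).$$
We get a torsor under a group of order $n$ over a dense open subset $H^\circ\subset H$. Let $L$ be the Galois closure over $k$ of the field generated over $K$ by its fiber above one point of $H^\circ(K)$ and by the $N_t$-th roots of all the $a_j$. Then $n[L:k]$ divides $N'$, and the exponent of $\Gal(L/K)$ divides $nN_t$. Let $C$ be the connected component over $L$ through a point of this fiber.

The cover $C$ satisfies the hypothesis of Lemma \ref{lem:cover}. Indeed, let $\Delta$ be the geometric monodromy group of the torsor before pull-back by the $n$-th power map. Let $\Delta'$ be the normal subgroup generated by inertia along divisors of the torus. By purity, $\Delta/\Delta'$ is a quotient of the fundamental group of the torus, and it is killed by $n$. Hence the monodromy group is exactly $\Delta'$ after pull-back by any power map whose exponent is a multiple of $n$.

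For $v\in T_{t-1}$ we can write $\xi_v^{(t)}=a^{(t)}\varphi_t(\omega_v)^n$ with $\omega_v\in(L\otimes k_v)^\times$. For $v\in S$ this holds because $n[L:k]\mid N'$. For the other $v$, the decomposition group lies in $\Gal(L/K)$ and is tame, so its order divides $(nN_t)^2$; and $N_{t-1}=n(nN_t)^2$.

Apply Lemma \ref{lem:cover} to $E_t$, $L$ and $C$, with $T_{t-1}$ and $v_t$ in the roles of $S$ and $v_0$. We take for $\Omega_v$ a small neighborhood of $\omega_v$, and for $\cZ$ the inverse image of $\cZ_t$ under $u\mapsto(x^{(<t)},a^{(t)}u^n)$. The local hypothesis follows from \eqref{eq:coset}. We choose $\Sigma$ so that $C\to C_t$ extends to the models. With the resulting $z$, put
$$x^{(t)}=a^{(t)}\varphi_t(z)^n,$$
and let $T_t$ be the union of $T_{t-1}$ and the places of type (2). For $v\in T_{t-1}$, replace the $t$-th block of $\xi_v$ by $x^{(t)}$. The point stays in $\cV_v$; at $v_t$ this uses the stability assumption.

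Let $v$ be a place of type (2), and identify $k_v$ with $L_\p$. Then $x_{i_t}$ vanishes modulo $\p$, and the other coordinates of $x^{(\le t)}$ lift to $C_t(\F_\p)$. So $x^{(\le t)}\bmod\p$ is the image of a point of $D_t^\circ(\F_\p)$ at which the $y_j$ with $j\in I_{>t}$ are nonzero $N_t$-th powers. By Hensel's lemma, this point lifts to $p\in\cY(\OO_v)$ with $y^{(\le t)}(p)=x^{(\le t)}$. As $x^{(\le t)}$ is general, we can choose $p$ so that $y$ is smooth at $p$. Put $\xi_v=y(p)$. All the $a_j$ are $N_t$-th powers in $L$, so $\xi_v$ is as required. This proves the claim.
\end{proof}

We shall use Harari's formal lemma in the following form (\cite[\S2.6]{Har94}, \cite[\S2]{CTX13}). Let $Y$ be smooth and geometrically integral, $Y^\circ\subset Y$ a dense open subset, and $B\subset\Br(Y^\circ)$ a finite subgroup. Then every open subset of $Y(\A_k)$ which meets $Y(\A_k)^{\Br(Y)}$ contains a point of $Y^\circ(\A_k)^B$.

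\begin{proof}[Proof of Theorem A]
A smooth proper rational variety over $\kbar$ satisfies (i) and (ii), so we assume these conditions. By (ii) in degree one, $\kbar[X]^\times=\kbar^\times$. Since $\Pic(\Ubar)=0$, the group $\Pic(\Xbar)$ is free of finite rank. Let $G$ be the dual torus. By \cite[Theorem 3]{Sko99}, every point of $X(\A_k)^{\Br_1(X)}$ lifts to an adelic point of a universal torsor $g\colon Y\to X$. So it suffices to prove that $Y'=Y\setminus g^{-1}(W)$ satisfies strong approximation off $v_0$.

We have $\kbar[Y]^\times=\kbar^\times$ and $\Pic(\Ybar)=0$ \cite{CTS87}. Moreover $\Br(\Ybar)\cong\Br(\Xbar)=0$ by \cite[Theorem 1.6]{HS03}. Hence $\Br(Y')=\Br(Y)$ consists of constant classes.

Let $I$ be the set of components of the divisor $\Xbar\setminus\Ubar$, and let $E$ be the corresponding \'etale algebra. The inverse image $F_i$ of the component $i$ is a prime divisor of $\Ybar$. By Hilbert's Theorem 90, there are functions $y_i$ with divisor $F_i$ which are permuted by the Galois group. They define a morphism $y\colon Y\to A$. Over $\kbar$, the variety $g^{-1}(U)$ is a torus, and the $y_i$ form a basis of its units modulo constants. So $y$ identifies $g^{-1}(U)$ with $Q$. In particular $Y'\to A$ satisfies condition (a).

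To verify (b), we use the familiar fact that poles of the invariant volume form of a torus detect toric valuations (see for example \cite[\S1]{GHK15}). Let $J\subset I$ be nonempty, and suppose that $\omega_J=\bigwedge_{j\in J}dy_j/y_j$ is regular on $\Ybar$. Contract it with vector fields from $\mathrm{Lie}(G)$ for as long as the result is nonzero. We reach a nonzero regular form which is the pull-back of an invariant form on $\Ubar$. Since $g$ is smooth and surjective, the latter is regular on $\Xbar$, so it has degree zero by (ii). The form at the previous step is then a nonzero regular form $\sum c_i\,dy_i/y_i$. This is absurd, as its residue along $F_i$ is $c_i$.

Hence $\omega_J$ has a pole along some $F_i$, necessarily with $i\in J$. Its residue there is nonzero, so the $y_j$ with $j\in J\setminus\{i\}$ are algebraically independent on $F_i$. Let $i_s$ be such an index for $J=I$, and let $I_s$ be its Galois orbit. Repeat with $J=I\setminus I_s$, and so on. This orders the orbits so that (b) holds.

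Take $B$ and $S_0$ from Proposition \ref{prop:key} for $Y'$ and a model $\cY'$. Let $\mathcal U\subset Y'(\A_k)$ be a nonempty open subset with no condition at $v_0$. By the formal lemma, $\mathcal U$ contains an adelic point $(x_v)$ of $Y'\cap Q$ orthogonal to $B$. For a large finite set $S\supset S_0\cup\{v_0\}$, the family $(x_v)_{v\in S}$ is orthogonal to $B$, and $\mathcal U$ contains
$$Y'(k_{v_0})\times\prod_{v\in S\setminus\{v_0\}}\cV_v\times\prod_{v\notin S}\cY'(\OO_v)$$
for some open neighborhoods $\cV_v$ of $x_v$ in $(Y'\cap Q)(k_v)$. Proposition \ref{prop:key}, with $\cV_{v_0}=Q(k_{v_0})$ and all $v_t$ equal to $v_0$, gives a rational point in $\mathcal U$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume $X(\A_k)^{\Br(X)}\ne\emptyset$. Then $U(k)\ne\emptyset$ by \cite{San81}, so $U$ is a torus. Write it as a quotient of some $Q$ by a subtorus. Every twist of the torsor $Q\to U$ is a torsor under $Q$, hence is isomorphic to $Q$ as a variety. The pull-back of $f$ to such a twist satisfies the same hypotheses as $f$. By \cite[Corollaire 2.2]{HW20}, the conclusion holds for $V$ if it holds for all twists of a torsor under a torus over $V$. So we may assume $U=Q$.

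The conclusion does not depend on the model. Choose $X\supset V$ so that $f$ extends to a morphism $X\to\prod_t\mathbb P(E_t\oplus k)$, and put $Y=f^{-1}(A)$. By \cite{GHS03}, every fiber of $f$ in codimension $1$ has a component of multiplicity one. So $Y\to A$ satisfies (a) and (b). Also $X$ is rationally connected, so $\Br(X)$ is finite modulo constants. Shrinking the Hilbert subset, we may assume that above its points $X_x$ is smooth and $V_x$ is dense in $X_x$.

Let $(p_v)\in X(\A_k)^{\Br(X)}$ be given, to be approximated at finitely many places. At sufficiently large places we can change $p_v$ without leaving the Brauer--Manin set. We do this twice. First, by \cite{Eke90}, membership in the Hilbert subset is implied by congruence conditions at finitely many large places, at which the fiber has good reduction. We choose $p_v$ there so that $f(p_v)$ satisfies them.

Next, for each $t$, choose a geometric point of $X$ at which $f$ is smooth, above a general point of the hyperplane at infinity of the $t$-th factor. Choose distinct large places $v_t$ which split completely in the fields of definition of these points. Let $\cV_{v_t}$ be the set of $x\in Q(k_{v_t})$ with the same reduction as the image of the $t$-th point. This set is open, it has the stability property of Proposition \ref{prop:key}, and it lies in $f(X(k_{v_t}))$. We choose $p_{v_t}$ above it.

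Apply the formal lemma to $X$ and $f^*B$, on the open subset of $V$ where $f$ is smooth. Then apply Proposition \ref{prop:key}, taking for $\cV_v$ at the other places of $S$ the image of a small neighborhood of $p_v$. We obtain $x$ in the Hilbert subset such that $X_x$ has points at all places, close to the given ones where required. The Hasse principle and weak approximation for $V_x$ complete the proof.
\end{proof}

\begin{remark}\label{rem}
\begin{enumerate}
\item In Theorem A it is not enough to assume $\kbar[X]^\times=\kbar^\times$, even if $W$ is empty and the whole Brauer group is used. Let $X$ be the surface $xyz=x+y+1$ over $\Q$. It contains the torus $xy\ne0$, it has only constant units, and $\Pic(\Xbar)=0$. The form $dx\wedge dy/xy$ is regular on $X$. The group $\Br(X)/\Br(\Q)$ embeds in the Galois invariants of $\Q/\Z(-1)$, so it is finite. Strong approximation with Brauer--Manin obstruction off the real place would therefore make $X(\Z)$ Zariski dense. But every integral point has $z=0$ or $\min(|x|,|y|)\le2$.
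\item For proper $X$ one expects Theorem A to hold with no place omitted, and for all rationally connected varieties. We prove neither. Nor do we allow a Brauer--Manin obstruction in the fibers in Theorem B.
\end{enumerate}
\end{remark}

\section{Some examples}\label{section:examples}

We keep the notation $E$, $A$, $Q$, $I$. The first example concerns integers $x\in E$ which divide the value of a polynomial involving the conjugates of $x$.

\begin{proposition}\label{prop:div}
Let $F\colon A\times\mathbb A^m_k\to A$ be a polynomial map, with geometric coordinates $F_i(x,w)$ for $i\in I$. Assume that for each $i$ the restriction of $F_i$ to $x_i=0$ has an irreducible factor of multiplicity one which involves $w$. Let $X$ be the smooth locus of the irreducible component dominating $A$ of the variety
$$x\cdot u=F(x,w),\qquad x,u\in A,\quad w\in\mathbb A^m_k .$$
Then, for every closed subset $W\subset X$ of codimension at least $2$, the variety $X\setminus W$ satisfies strong approximation with Brauer--Manin obstruction off $v_0$.
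\end{proposition}

\begin{proof}
Above $Q$, the projection $X\to A$ given by $x$ is the trivial bundle with fiber $\mathbb A^m$. So condition (a) holds for $X\setminus W$. Where all $x_j$ with $j\ne i$ are nonzero, the variety is the hypersurface $x_iu_i=F_i(x,w)$. The given factor defines on it a component of multiplicity one of the divisor of $x_i$, which dominates the hyperplane $x_i=0$. So (b) holds.

Take a basic open subset of $(X\setminus W)(\A_k)$ which meets the Brauer--Manin set and has no condition at $v_0$. As in the proof of Theorem A, the formal lemma and Proposition \ref{prop:key} give $x\in Q(k)$ whose fiber has an adelic point in this subset. By shrinking one $\cV_v$, we can ensure that $W$ has codimension at least $2$ in $X_x\cong\mathbb A^m_k$. Then $X_x\setminus W$ satisfies strong approximation off $v_0$ by \cite[Lemma 2.1]{Wei21}.
\end{proof}

The equation $N_{K/k}(z)=cN_{E/k}(x)$ with fixed $K$ defines a toric variety (see \cite[\S3]{Wei21}). Theorem B allows $K$ to depend on $x$.

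\begin{corollary}
Let $\ell$ be a prime number and $c\in k^\times$. Let $P(x,\theta)\in k[A][\theta]$ be irreducible, and monic of degree $\ell$ in $\theta$. Assume that the set of $x\in Q$ for which $P(x,\theta)$ is the $\ell$-th power of a linear polynomial has codimension at least $2$. Put $K_x=k[\theta]/(P(x,\theta))$. Then rational points are dense in the Brauer--Manin set of every smooth proper model of
$$N_{K_x/k}(z_0+z_1\theta+\dots+z_{\ell-1}\theta^{\ell-1})=cN_{E/k}(x)\ne0 .$$
\end{corollary}

\begin{proof}
This variety is smooth over $Q$. Let $m_1,\dots,m_r$ be the multiplicities of the roots of $P(x,\theta)$ at a geometric point $x$. The fiber above $x$ is the product of an affine space and a hypersurface $u_1^{m_1}\cdots u_r^{m_r}=1$. Since $\sum m_j=\ell$ is prime, it is integral unless $r=1$. So the fibers in codimension $1$ are split, and the geometric generic fiber is rational. For $x$ in a Hilbert subset, $K_x$ is a field of prime degree. The fiber then satisfies the Hasse principle and weak approximation (\cite[Proposition 9.1]{CTS87b}, \cite{San81}), and Theorem B applies.
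\end{proof}

\begin{thebibliography}{WXZ26}

\bibitem[CH20]{CH20} Y. Cao and Z. Huang, \emph{Arithmetic purity of strong approximation for semi-simple simply connected groups}, Compos. Math. 156 (2020).

\bibitem[CLX19]{CLX19} Y. Cao, Y. Liang and F. Xu, \emph{Arithmetic purity of strong approximation for homogeneous spaces}, J. Math. Pures Appl. 132 (2019).

\bibitem[CX18]{CX18} Y. Cao and F. Xu, \emph{Strong approximation with Brauer--Manin obstruction for toric varieties}, Ann. Inst. Fourier 68 (2018).

\bibitem[CTS87a]{CTS87} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La descente sur les vari\'et\'es rationnelles, II}, Duke Math. J. 54 (1987).

\bibitem[CTS87b]{CTS87b} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra 106 (1987).

\bibitem[CTX13]{CTX13} J.-L. Colliot-Th\'el\`ene and F. Xu, \emph{Strong approximation for the total space of certain quadric fibrations}, Acta Arith. 157 (2013).

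\bibitem[Del80]{Del80} P. Deligne, \emph{La conjecture de Weil, II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[Dem26]{Dem26} J. L. Demeio, \emph{Solvable descent and the Grunwald problem for solvable groups}, preprint, 2026.

\bibitem[Eke90]{Eke90} T. Ekedahl, \emph{An effective version of Hilbert's irreducibility theorem}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Progr. Math. 91, 1990.

\bibitem[Eke91]{Eke91} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991).

\bibitem[GHS03]{GHS03} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[GHK15]{GHK15} M. Gross, P. Hacking and S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015).

\bibitem[Har94]{Har94} D. Harari, \emph{M\'ethode des fibrations et obstruction de Manin}, Duke Math. J. 75 (1994).

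\bibitem[HS03]{HS03} D. Harari and A. N. Skorobogatov, \emph{The Brauer group of torsors and its arithmetic applications}, Ann. Inst. Fourier 53 (2003).

\bibitem[HW16]{HW16} Y. Harpaz and O. Wittenberg, \emph{On the fibration method for zero-cycles and rational points}, Ann. of Math. 183 (2016).

\bibitem[HW20]{HW20} Y. Harpaz and O. Wittenberg, \emph{Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse}, J. Amer. Math. Soc. 33 (2020).

\bibitem[Hux68]{Hux68} M. N. Huxley, \emph{The large sieve inequality for algebraic number fields}, Mathematika 15 (1968).

\bibitem[Kat01]{Kat01} N. M. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. 7 (2001).

\bibitem[Lan94]{Lang} S. Lang, \emph{Algebraic number theory}, 2nd ed., Springer, 1994.

\bibitem[NSW08]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

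\bibitem[San81]{San81} J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. reine angew. Math. 327 (1981).

\bibitem[Sko90]{Sko90} A. N. Skorobogatov, \emph{On the fibration method for proving the Hasse principle and weak approximation}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Progr. Math. 91, 1990.

\bibitem[Sko99]{Sko99} A. N. Skorobogatov, \emph{Beyond the Manin obstruction}, Invent. Math. 135 (1999).

\bibitem[Wal00]{Wal00} M. Waldschmidt, \emph{Diophantine approximation on linear algebraic groups}, Springer, 2000.

\bibitem[Wei21]{Wei21} D. Wei, \emph{Strong approximation for a toric variety}, Acta Math. Sin. (Engl. Ser.) 37 (2021).

\bibitem[WXZ26]{WXZ26} D. Wei, F. Xu and Y. Zhu, \emph{Arithmetic purity of strong approximation for toric varieties with constant global sections}, arXiv:2608.28204.

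\bibitem[Zha26]{Zha26} C. Zhang, \emph{Arithmetic purity of strong approximation for certain del Pezzo varieties}, arXiv:2612.19883.

\end{thebibliography}

\end{document}
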